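# Stationary Infinitely-Divisible Markov Processes with a Gaussian Component

Claude

*Autonomous unpublished manuscript*

## Summary

We determine every stationary, stochastically continuous, real-valued Markov process whose finite-dimensional distributions are infinitely divisible and whose marginal law has a nonzero Gaussian component. Unless it is constant in time, such a process is a Lévy-driven Ornstein–Uhlenbeck process or the time reversal of one, and it is time-reversible only if it is Gaussian. In $\mathbb R^d$, under a nondegeneracy condition on the Gaussian component, the processes are exactly the stationary solutions, causal or not, of linear Langevin equations. This extends Doob's theorem on Gaussian Markov processes. Nothing is assumed about moments, sample paths, the transition function, or the Markov property of convolution roots. As a consequence, every reversible infinitely divisible elliptic diffusion on all of $\mathbb R^d$ is Gaussian. An example shows that the classification fails in discrete time.

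## 1. Introduction

Models for autocorrelated data are often asked to have two properties. They should be Markov, so that likelihoods factor. They should also be infinitely divisible (ID), meaning that all finite-dimensional distributions are ID, so that the process can be read as the total of many small independent contributions. Standard constructions often deliver one property at the expense of the other [15, 16], and one would like to know which stationary processes have both.

For Gaussian processes Doob [3] showed that the answer is the Ornstein–Uhlenbeck (OU) process. For symmetric stable processes, Adler, Cambanis and Samorodnitsky [1] gave necessary conditions and exhibited two OU processes, each the time reversal of the other. If a whole convolution family of processes is assumed Markov, additively in the starting point, one obtains branching processes with immigration and, more generally, affine processes [4, 13].

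Wolpert and Brown [16] posed the problem for a single process. In the time-reversible, nonnegative integer-valued case they arrived at the Poisson and negative binomial branching processes. Their derivation [16, §2.1.3] applies the Markov factorization after dividing the Lévy measure by $n$, so it too uses Markov convolution roots, which the definition of infinite divisibility does not supply. Without that assumption one must deal with conditional independence inside a single ID vector. Engelke, Ivanovs and Thøstesen [5] characterize conditional independence between whole paths of a Lévy process, and remark that it is unclear how to treat the fixed-time version.

The present paper solves the single-process problem in continuous time whenever a Gaussian component is present, with no reversibility assumption and with an arbitrary Lévy measure. The only nonconstant processes are those of Sec. (1.1). Formal statements appear in Sec. (3.3), after their derivation: Theorem 1 treats real-valued processes, and Theorem 2 treats vector-valued ones under a nondegeneracy condition.

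### 1.1 Langevin Process

Let $\Lambda$ be a real $d\times d$ matrix with no eigenvalue on the imaginary axis, and let $\Pi$ be its spectral projection for the eigenvalues with negative real part. Let $L$ be a two-sided Lévy process. Consider
$$dX_t=\Lambda X_t\,dt+dL_t ,\tag{1}$$
with no requirement that $X$ be adapted to $L$. Solving over $[s,t]$ and sending one endpoint to infinity shows that a stationary solution must be
$$X_t=\int_{-\infty}^t e^{(t-s)\Lambda}\,\Pi\,dL_s-\int_t^\infty e^{(t-s)\Lambda}(I-\Pi)\,dL_s .\tag{2}$$
The integrals converge if and only if $\mathsf E\log^+|L_1|<\infty$ [12]. In that case we call (2) a *Langevin process*. It is stationary, stochastically continuous and ID.

It is also Markov. Indeed, $\Pi X_t$ is a function of the increments of $L$ before $t$, and $(I-\Pi)X_t$ is a function of those after $t$. The two sets of increments therefore stay independent given $X_t$. By Eqn. (1), the past of $X$ is determined by $X_t$ and the first set, and the future by $X_t$ and the second. The discrete-time analogue of this fact is in [6].

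#### 1.1.1 Langevin Example 1: Forward OU

For $d=1$ and $\Lambda=-\lambda<0$ we get the usual Lévy-driven OU process $X_t=\int_{-\infty}^te^{-\lambda(t-s)}dL_s$. For each $\lambda$, its possible marginal laws are exactly the self-decomposable ones [11, §17].

#### 1.1.2 Langevin Example 2: Backward OU

For $d=1$ and $\Lambda=\lambda>0$ we get, after changing the sign of $L$, the process $X_t=\int_t^\infty e^{-\lambda(s-t)}dL_s$. This is the time reversal of Example 1.

In Sec. (2) we define the class of processes and derive its structure. We show that the Gaussian component is itself Markov, and use the zeros of a conditional generating function to separate it from the rest of the process. A tail estimate then shows that the rest splits into orthogonal forward and backward parts. Sec. (3) lists the solutions, Sec. (4) gives the discrete-time counterexample, and Sec. (5) discusses the hypotheses.

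## 2. Markov ID Processes

Throughout Secs. (2) and (3), $X=\{X_t:t\in\mathbb R\}$ is a stationary, stochastically continuous, ID process in $\mathbb R^d$. Let $\mathcal F_I$ be generated by $\{X_t:t\in I\}$ and the null sets. We assume that $X$ is *Markov*: $\mathcal F_{(-\infty,t]}$ and $\mathcal F_{[t,\infty)}$ are conditionally independent given $X_t$.

By uniqueness in the Lévy–Khinchine formula, we may realize $X$ on a product space as
$$X=G+Y .$$
Here the *Gaussian component* $G$ is centered Gaussian. The independent process $Y$ is *Poissonian*, that is, ID with no Gaussian part. Both are stationary. Since $|\mathsf Ee^{i\xi\cdot(X_t-X_0)}|\le \mathsf Ee^{i\xi\cdot(G_t-G_0)}$, both are stochastically continuous, so the time shifts $\theta_t$ act strongly continuously on $L^2$. Our nondegeneracy condition is

**(N)** *For no $u\ne0$ is $t\mapsto u\cdot G_t$ differentiable in quadratic mean.*

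It implies that $\mathrm{Cov}(G_0)$ is nonsingular. We assume at least this much throughout, and choose coordinates with $\mathrm{Cov}(G_0)=I$. Given $Y$, the variable $X_0$ then has an everywhere positive density, so
$$\text{a function of $X_0$ that is also a function of $Y$ is a.s. constant.}\tag{3}$$

We need three standard facts about ID laws. The dot product on $\mathbb C^d$ is always bilinear.

**(P1)** If a vector $W$ is Poissonian, then $\log|\mathsf Ee^{i\xi\cdot W}|=o(|\xi|^2)$ as $|\xi|\to\infty$, by dominated convergence.

**(P2)** There is a $\sigma$-finite measure $\nu$ on $(\mathbb R^d)^{\mathbb Q}$ such that, with $N$ a Poisson random measure of intensity $\nu$, we may take
$$Y_t=c_t+\int y_t\,\{N(dy)-1_{|y_t|\le1}\,\nu(dy)\},\qquad t\in\mathbb Q$$
(see [9, 10]). Draw $y$, independently of $N$, from the normalized restriction of $\nu$ to a set $\mathcal Y$ with $0<\nu(\mathcal Y)<\infty$. The law of $N+\delta_y$ has density $N(\mathcal Y)/\nu(\mathcal Y)$ with respect to that of $N$. Hence the law of $Y+y$ is absolutely continuous with respect to that of $Y$.

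**(P3)** Let $W$ be an ID vector, and let $\mathcal C$ be the closed convex cone generated by $0$ and the support of its Lévy measure. If $p\in\mathcal C$, then $n^{-2}\log\mathsf P[|W-np|<\epsilon n]\to0$ for every $\epsilon>0$. If $W$ is Poissonian and $p\notin\mathcal C$, the limit is $-\infty$ for small $\epsilon$.

To see the first half of (P3), approximate $p$ by $\sum c_jw_j$, with $c_j>0$ and distinct $w_j\neq0$ in the support. Requiring exactly $\lfloor c_jn\rfloor$ Poisson points in a small ball about each $w_j$ has probability $e^{-O(n\log n)}$. For the second half, take $\xi$ with $\xi\cdot p>0$ and $\xi\cdot w\le0$ on $\mathcal C$. Then $\log\mathsf Ee^{\lambda\xi\cdot W}=o(\lambda^2)$ as $\lambda\to+\infty$, and Chernoff's bound applies with $\lambda$ an arbitrarily large multiple of $n$.

### 2.1 The Gaussian Component

Set $\rho(t):=\mathsf E[G_tG_0^{\mathsf T}]$, and for any path $x$ define its *residual* $x^\perp_t:=x_t-\rho(t)x_0$. Then $G^\perp$ is independent of $(G_0,Y)$. We first show that *$G$ is Markov*.

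Fix $s<0<t$ and $u,v\in\mathbb R^d$. We must show that $c:=\mathrm{Cov}(u\cdot G_s^\perp,v\cdot G^\perp_t)$ vanishes. With $\gamma(z):=(2\pi)^{-d/2}e^{-z\cdot z/2}$, put
$$p_{u,v}(z):=\mathsf E\big[e^{iu\cdot Y_s^\perp+iv\cdot Y_t^\perp}\,\gamma(z-Y_0)\big].$$
This is entire on $\mathbb C^d$ and bounded by $e^{|z|^2/2}$. The measure $\mathsf E[e^{iu\cdot X_s^\perp+iv\cdot X_t^\perp};X_0\in dx]$ has density $p_{u,v}(x)\,\mathsf Ee^{iu\cdot G_s^\perp+iv\cdot G_t^\perp}$. The Markov property therefore gives $p_{u,0}\,p_{0,v}=e^{-c}p_{u,v}\,p_{0,0}$. Replacing $(u,v)$ by $(Ru,Rv)$,
$$|p_{Ru,0}(z)\,p_{0,Rv}(z)|\le\exp\{|z|^2-cR^2\}.\tag{4}$$

We now bound each factor from below at one point. Let $n(da\,dx)$ be the Lévy measure of $(u\cdot Y_s^\perp,Y_0)$. Then
$$\mathsf Ee^{iRu\cdot Y_s^\perp+i\xi\cdot Y_0}=\mathsf E\big[e^{iRu\cdot Y_s^\perp}\big]\exp\{i\xi\cdot b_R+r_R(\xi)\},$$
where
$$b_R=b_0+\int(e^{iRa}-1)\,x1_{|x|\le1}\,dn,\qquad r_R(\xi)=\int e^{iRa}\big(e^{i\xi\cdot x}-1-i\xi\cdot x1_{|x|\le1}\big)\,dn .$$
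By dominated convergence $b_R=o(R)$. Also the $r_R$ are locally equicontinuous, and are $o(|\xi|^2)$ uniformly in $R$. Fourier inversion gives
$$p_{Ru,0}(z)=\mathsf E\big[e^{iRu\cdot Y_s^\perp}\big]\,\kappa_R(z-b_R),\qquad \kappa_R(z):=(2\pi)^{-d}\!\int e^{-i\xi\cdot z-|\xi|^2/2+r_R(\xi)}\,d\xi .$$
By Arzelà–Ascoli, every sequence of the $\kappa_R$ has a subsequence converging locally uniformly to an entire function that is not identically zero. So $\inf_R\sup_{|z|\le1}|\kappa_R(z)|>0$. With (P1), this yields points $z_1=o(R)$ with $\log|p_{Ru,0}(z_1)|\ge-o(R^2)$. There are similar points $z_2$ for $p_{0,Rv}$.

Put $r:=1+|z_1|+|z_2|=o(R)$. For either function $p$, the function $9r^2/2-\log|p|$ is nonnegative and superharmonic on the ball $B(0,3r)\subset\mathbb C^d$. Its mean over $B(z_j,2r)$ is thus $o(R^2)$, and hence so is its mean over the smaller ball $B(0,r)$. Averaging the logarithm of Eqn. (4) over $B(0,r)$ gives $c\le0$. Changing the sign of $v$ gives $c=0$.

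It follows that $\rho(t)=e^{tQ}$ for $t\ge0$ and some matrix $Q$. With $\Sigma:=-(Q+Q^{\mathsf T})$,
$$\mathrm{Var}\big(u\cdot(G_t-G_0)\big)=t\,u\cdot\Sigma u+O(t^2).$$
So (N) holds if and only if $\Sigma$ is positive definite. **For the rest of Sec. (2) we assume (N).** The eigenvalues of $Q$ then have negative real parts, and $G$ is a nondegenerate Gaussian OU process, which we take to have continuous paths.

### 2.2 Conditioning on the Whole Path

We use standard Gaussian theory [2]. The Cameron–Martin space of $G$ is $H^1(\mathbb R;\mathbb R^d)$, with the equivalent inner product
$$\langle h,g\rangle=\int(h'-Qh)\cdot\Sigma^{-1}(g'-Qg)\,dt .$$
Let $Z$ be the isometry of this space onto the closed linear span of $G$, so that $\mathsf E[Z(h)G_t]=h(t)$. Finite sums $h=\sum\rho(\cdot-t_j)u_j$ are dense, and for them $Z(h)=\sum u_j\cdot G_{t_j}$. For *test functions* $h\in C_c^\infty$,
$$Z(h)=\int Dh\cdot G\,dt,\qquad D:=-(\partial+Q^{\mathsf T})\Sigma^{-1}(\partial-Q).$$
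For real $g$, the translation $\tau_g(G,Y):=(G+g,Y)$ preserves null sets, and $\mathsf E[\Phi\circ\tau_g]=\mathsf E[\Phi\,e^{Z(g)-\langle g,g\rangle/2}]$.

Using a regular conditional law of $G$ given all of $X$, define for complex test functions
$$M(h):=\mathsf E\big[e^{Z(h)}\mid X\big],\qquad \ell(h):=\mathsf E[Z(h)\mid X],\qquad\Gamma(h,g):=\mathrm{Cov}\big(Z(h),Z(g)\mid X\big),$$
with $\Gamma$ bilinear. For a compact interval $I$, let $\mathcal E_I$ be the Banach space of $C^2$ functions $\mathbb R\to\mathbb C^d$ vanishing off $I$. By Fernique's theorem, almost surely $M$ is entire on each $\mathcal E_I$, with
$$|M(h)|\le C\exp\{C\|h\|_{C^2}^2\}\tag{5}$$
for a random $C$ depending on $I$.

The goal of this subsection is Eqn. (16), which says that $\mathsf E\,\Gamma(h,h)$ involves no derivative of $h$.

#### 2.2.1 Locality

For a real test function $g$, the Cameron–Martin formula gives, a.s. for all $h$,
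$$M(h)\circ\tau_g=e^{\langle h,g\rangle}M(h-g)/M(-g).\tag{6}$$
It also shows that $R_g:=M(g)e^{-\langle g,g\rangle/2}$ is the density of the law of $X+g$ with respect to that of $X$.

Call $g,k$ *separated* if, for some $t$, $g$ is supported to the left of $t$ and $k$ to the right. For such real $g,k$, set $R_g^-:=\mathsf E[R_g\mid\mathcal F_{(-\infty,t]}]$ and $R_k^+:=\mathsf E[R_k\mid\mathcal F_{[t,\infty)}]$. Let $\alpha,\beta$ be bounded functionals of the path before and after $t$. Since $g(t)=0$, we have $\mathsf E[\alpha(X+g)\mid X_t]=\mathsf E[\alpha(X)R_g^-\mid X_t]$, and likewise for $\beta$ and $k$. By the Markov property,
$$\mathsf E[\alpha(X+g)\,\beta(X+k)]=\mathsf E[\alpha(X)\beta(X)\,R_g^-R_k^+].$$
Thus $R_{g+k}=R_g^-R_k^+$. Taking $k=0$ or $g=0$ shows that $R_g=R^-_g$ and $R_k=R_k^+$.

This has two consequences. First, if $h$ is supported in $(a,b)$, then $M(h)$ is measurable for both $\mathcal F_{(-\infty,b]}$ and $\mathcal F_{[a,\infty)}$. By the Markov property it is $\mathcal F_{[a,b]}$-measurable. Second, $M(g+k)=M(g)M(k)$, since $\langle g,k\rangle=0$. Apply Eqn. (6) to this identity, then use continuity and analytic continuation. Almost surely,
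$$M(h+g+k)\,M(h)=M(h+g)\,M(h+k)\quad\text{for all $h$ and all separated $g,k$.}\tag{7}$$

#### 2.2.2 Factorization

*Almost surely there are entire functions $m_t(w)=1+O(|w|^3)$ on $\mathbb C^d$, one for each $t\in\mathbb R$, such that*
$$M(h)=e^{\ell(h)+\Gamma(h,h)/2}\prod_tm_t\big(h(t)\big),\qquad \sum_{|t|\le r}\ \sup_{|w|\le r}|m_t(w)-1|<\infty\ \text{ for all }r.\tag{8}$$

Fix an outcome for which Eqns. (5) and (7) hold. We work on one space $\mathcal E_I$, with times in the interior of $I$.

**Step 1: hypersurfaces of zeros.** Suppose that $M$ vanishes on a nonempty set $\mathcal S=\{p=0\}$, where $p$ is holomorphic on an open subset of $\mathcal E_I$ and $dp\ne0$. We claim that, near one of its points, $\mathcal S$ equals $\{h:h(s)\in\mathcal S_0\}$ for a fixed time $s$ and a local hypersurface $\mathcal S_0\subset\mathbb C^d$.

Near a suitable point of $\mathcal S$, $M$ is $p^n$ times a zero-free function, for some $n\ge1$. For separated $g,k$, Eqn. (7) gives $\partial_g\partial_k\log M=0$ off $\mathcal S$. The double pole must vanish, so $\partial_gp\,\partial_kp=0$ on $\mathcal S$. Test functions are dense in $\mathcal E_I$, so for $h\in\mathcal S$ the functional $\lambda_h:=dp(h)$ is a nonzero distribution supported at a single point $s(h)$.

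Choose $g_0$ with $\lambda_h(g_0)\neq0$. Then $\partial_g\partial_{g_0}^{n-1}M(h)$ is a fixed nonzero multiple of $\lambda_h(g)$. It also equals $\int Dg\cdot\eta\,dt$, where $\eta_t=\mathsf E[G_tZ(g_0)^{n-1}e^{Z(h)}\mid X]$ is continuous. Hence $\lambda_h$ applied to $g((\cdot-s(h))/\epsilon)$ is $o(1/\epsilon)$, which excludes derivatives of a point mass. So $\lambda_h(g)=c(h)\cdot g(s(h))$ for a vector $c(h)$.

Now $s(h)=\lambda_h(tg_0)/\lambda_h(g_0)$ is holomorphic and real on $\mathcal S$, so it is locally a constant $s$. Every direction $g$ with $g(s)=0$ is then tangent to $\mathcal S$ at every nearby point. This proves the claim.

**Step 2: divisors.** For each $t$, fix a scalar test function $\phi$ with $\phi(t)=1$. Let $q_t$ be a greatest common divisor of the entire functions
$$w\mapsto M(k+w\phi),\qquad k\in\mathcal E_I,\ k(t)=0 .$$
It exists because every divisor on $\mathbb C^d$ is principal [7], and $q_t(0)\ne0$ because $M(0)=1$. Values of $h$ at distinct times are independent coordinates. So for any finite set $T$, the quotient $M_T(h):=M(h)/\prod_{t\in T}q_t(h(t))$ is entire.

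We claim that, with multiplicity, *the zeros of $z\mapsto M(zh)$ are exactly those of the functions $z\mapsto q_t(zh(t))$ taken together.* It suffices to consider $z=1$. The set $T:=\{t:q_t(h(t))=0\}$ is finite, because $M(zh)$ vanishes to finite order at $1$. We must show that $M_T(h)\ne0$.

Choose a closed disc about $1$ containing no other zero of $M(zh)$. Choose a ball $\mathcal B$ about $h$ such that $M(zk)\ne0$ for $k\in\mathcal B$ and $z$ on the boundary circle. For $s\notin T$, the function $q_s(zk(s))$ has no zero on the circle, and none inside it when $k=h$. By the argument principle,
$$q_s(k(s))\neq0\qquad(k\in\mathcal B,\ s\notin T).\tag{9}$$

Suppose $M_T$ has zeros in $\mathcal B$. Take one of least order $n$, and a direction $g$ with $\partial_g^nM_T\neq0$ there. All nearby zeros lie on the smooth hypersurface $\{\partial_g^{n-1}M_T=0\}$. They fill it, since by Rouché's theorem each nearby line in direction $g$ contains a zero.

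By Step 1 and analytic continuation, $M_T$ vanishes on a whole set $\{k:k(s)\in\mathcal S_0\}$ that meets $\mathcal B$. If $s\in T$, this contradicts the maximality of $q_s$. If $s\notin T$, it forces $q_s=0$ on $\mathcal S_0$, contradicting Eqn. (9). The claim follows.

**Step 3: products.** Put $E_2(x):=(1-x)e^{x+x^2/2}$ and $\tilde M(h):=M(h)e^{-\ell(h)-\Gamma(h,h)/2}$. With $z$ ranging over the zeros of $z\mapsto q_t(zw)$, set
$$m_t(w):=\prod_zE_2(1/z),\qquad a_t(w):=\sum_z|z|^{-3}.$$
Hadamard's factorization theorem, Eqn. (5) and Step 2 give $\tilde M(h)=\prod_tm_t(h(t))$.

Let $I'$ be a compact interval interior to $I$. Jensen's formula, applied with $h\equiv w$ on $I'$, shows that $\sum_{t\in I'}a_t(w)$ is locally bounded in $w$. Also $\log|m_t|\le Ca_t$ and $a_t(cw)=|c|^3a_t(w)$. So if $0\le\phi\le1$ is a test function with $\phi(0)=1$, then
$$m_t(w)=\lim_n\tilde M\big(w\,\phi(n(\cdot-t))\big),\tag{10}$$
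and the sequence is locally uniformly bounded in $w$. Hence $m_t$ is entire, equals $1+O(|w|^3)$, and does not depend on $I$.

By subharmonicity, $b_t:=\sup_{|w|\le2r}\log|m_t|\le C\int_{|w|\le3r}\log^+|m_t|$. Therefore $\sum_{t\in I'}b_t<\infty$. The Borel–Carathéodory inequality gives $\sup_{|w|\le r}|m_t-1|\le2(e^{b_t}-1)$, which completes the proof of Eqn. (8).

Since $M$ is positive on real functions, each $m_t$ is positive on $\mathbb R^d$. Only countably many $m_t$ differ from $1$. By Eqn. (10), Fubini's theorem and stationarity, $m_t\equiv1$ a.s. for each fixed $t$.

#### 2.2.3 The Conditional Covariance

*Almost surely, for all real test functions $h$,*
$$\Gamma(h,h)=\int\big(h'\cdot Sh'+h'\cdot Ah+h\cdot Kh\big)\,dt.\tag{11}$$
*Here $S$ and $A$ are nonrandom constant matrices, with $S$ positive semidefinite and $A$ antisymmetric. The coefficient $K$ is the distributional derivative of a random symmetric matrix function $J\in L^2_{\rm loc}$.*

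**Step 1: distribution coefficients.** On a fixed interval, integration by parts gives $Z(h)=\int h''\cdot\xi\,dt$, where $\xi$ is a linear combination of $G$ and its first two indefinite integrals. Let $c(s,t)$ be the conditional covariance matrix of $\xi_s$ and $\xi_t$. It is continuous.

By Eqn. (7), $\Gamma$ vanishes on separated pairs, so $\partial_s^2\partial_t^2c=0$ for $s<t$. On any smaller interval, therefore,
$$c(s,t)=a_0(s)+ta_1(s)+b_0(t)+sb_1(t)\qquad(s\le t)$$
with continuous coefficients. Insert this in $\Gamma(h,h)=2\iint_{s<t}h''(s)\cdot c(s,t)h''(t)$, and in each term integrate out the variable that enters affinely. We obtain
$$\Gamma(h,h)=\int h''\cdot(\alpha h'+\beta h)\,dt$$
with continuous real matrix functions $\alpha,\beta$.

For $h=ufe^{i\omega t}$, with $u\in\mathbb C^d$ and $f$ real,
$$0\le\Gamma(h,\bar h)=\omega^3\int f^2\,\mathrm{Im}(\bar u\cdot\alpha u)\,dt+O(\omega^2).$$
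Letting $\omega\to\pm\infty$ shows that $\alpha$ is symmetric. Integration by parts now gives Eqn. (11) with matrices of distributions, $S$ and $K$ symmetric and $A$ antisymmetric. Polarizing,
$$\Gamma(h,g)=\int g\cdot\big[-Sh''-(S'+A)h'+(K-A'/2)h\big]\,dt.\tag{12}$$

Taking $h$ to be a polynomial of degree at most two near the support of $g$ recovers $S$, $A$ and $K$ from $\Gamma$. So they are unique, are defined on all of $\mathbb R$, and are stationary. They are also *local*: their restrictions to $(a,b)$ are $\mathcal F_{[a,b]}$-measurable.

By Eqns. (6) and (8), composition with $\tau_g$ changes $\Gamma(h,h)$ by
$$\sum_th(t)\cdot(\nabla^2\log m_t)(-g(t))\,h(t).$$
This alters only $K$. Thus $S$ and $A$ are invariant under every $\tau_g$, for $g$ a real test function.

**Step 2: a zero-one law.** *A variable that is invariant under all these $\tau_g$, and is $\mathcal F_{[-\epsilon,\epsilon]}$-measurable for every $\epsilon>0$, is constant.*

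Invariance makes it a function of $Y$, because the exponentials $e^{Z(g)}$ are total in $L^2(G)$. Next, let $\alpha,\beta$ be bounded and measurable for $\mathcal F_{(-\infty,-\delta]}$ and $\mathcal F_{[\delta,\infty)}$ respectively, and let $f$ be bounded. For $\epsilon<\delta$,
$$\mathsf E[\alpha f(X_0)\beta\mid\mathcal F_{[-\epsilon,\epsilon]}]=\mathsf E[\alpha\mid X_{-\epsilon}]\,f(X_0)\,\mathsf E[\beta\mid X_\epsilon].$$
By continuity of $\theta_t$, this tends in $L^2$ to a function of $X_0$ as $\epsilon\to0$. Such products are total in $L^2(\mathcal F_{\mathbb R})$, so the variable is also a function of $X_0$. Now apply (3).

**Step 3: $S$ is constant.** For real $u$ write $S_u:=u\cdot Su$ and $K_u:=u\cdot Ku$. With $h=ufe^{i\omega t}$,
$$\Gamma(h,\bar h)=\omega^2S_u(f^2)+\Gamma(uf,uf).$$
For real $g$ we have $0\le\Gamma(g,g)\le\mathsf E[Z(g)^2\mid X]$, so $\|\Gamma(g,g)\|_{L^2}\le\sqrt3\langle g,g\rangle$. Letting $\omega\to\infty$ gives $S_u(f^2)\ge0$ and $\|S_u(f^2)\|_{L^2}\le C\int f^2$.

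Let $\eta_\epsilon=f_\epsilon^2$ be a standard mollifier. Along a sequence $\epsilon\to0$, $S_u(\eta_\epsilon)$ converges weakly in $L^2$, and by Step 2 the limit is a constant $c$. Then
$$S_u(\phi*\eta_\epsilon)=\int\phi(t)\,S_u(\eta_\epsilon)\circ\theta_t\,dt$$
tends weakly to $c\int\phi$, and almost surely to $S_u(\phi)$. So $S_u=c\ge0$.

**Step 4: $K$ and $A$.** Let the test function $\chi$ equal $1$ near an interval containing the support of $\phi$, and suppose $\|\phi\|_{H^1}\le\frac12$. Positivity of $\Gamma(uf,uf)$ for $f=\chi\sqrt{1\pm\phi}$ gives
$$|K_u(\phi)|\le K_u(\chi^2)+S_u\Big(1+\int\chi'^2\Big).$$
So $K\in H^{-1}_{\rm loc}$, which means that $K=J'$ with $J\in L^2_{\rm loc}$.

It follows that locally $\Gamma(uf,uf)\le C\|f\|^2_{H^1}$, with $C$ random. By Cauchy–Schwarz, $\Gamma$ is locally a bounded form on $H^1$. Taking $h$ constant near the support of $g$ in Eqn. (12) gives $A'\in H^{-1}_{\rm loc}$, so $A\in L^2_{\rm loc}$.

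By stationarity and Fubini's theorem, each fixed time is a.s. a Lebesgue point of $A$ and of $J$. The value $\lim A(\eta_\epsilon)$ at time $0$ is constant by Step 2. Hence $A$ is constant.

#### 2.2.4 A Pathwise Bound

*For each real test function $h$, almost surely*
$$\log|M(ih)|\le-\tfrac12\mathcal Q(h),\qquad \mathcal Q(h):=\int\big(h'\cdot Sh'+h'\cdot Ah\big)\,dt.\tag{13}$$
The idea is that a stretch of path violating this bound could be repeated many times, contradicting $|M(ih)|\le1$.

For smooth real $h$ and fixed $a<b$, define
$$\Xi_h(a,b):=-\tfrac12\big[h\cdot Jh\big]_a^b+\int_a^bh'\cdot Jh\,dt+\sum_{a<t<b}\log|m_t(ih(t))|\ \in[-\infty,\infty).$$
This is a.s. additive over adjacent intervals. If $h$ is supported in $[a,b]$, it equals $\log|M(ih)|+\frac12\mathcal Q(h)$.

Let $\phi_n(t):=\phi(n(t-a))\,\phi(n(b-t))$, where $\phi$ increases smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. The terms involving $J$ equal $-\frac12\lim\int\phi_n\,h\cdot Kh$, and the sum equals $\lim\log|\tilde M(ih\phi_n)|$. So $\Xi_h(a,b)$ is $\mathcal F_{[a,b]}$-measurable.

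Take first a constant function $v$, and write $\Xi:=\Xi_v(0,T)$. Then $\Xi=\lim[\log|M(iv\phi_n)|+\frac12\mathcal Q(v\phi_n)]$, so by Eqns. (6) and (8),
$$\Xi\circ\tau_g=-\tfrac12\big[v\cdot Jv\big]_0^T+\sum_{0<t<T}\log\frac{|m_t(iv-g(t))|}{m_t(-g(t))}.\tag{14}$$
Let $\beta(X_0,X_T)$ be the essential supremum of the conditional law of $\Xi$ given $(X_0,X_T)$.

Given $x,x'\in\mathbb R^d$, choose uniformly bounded test functions $g_n$ with $g_n(0)=x$, $g_n(T)=x'$, and $g_n=0$ on $[1/n,T-1/n]$. Since $\tau_{g_n}$ preserves null sets,
$$\Xi\circ\tau_{g_n}\le\beta(X_0+x,X_T+x')\quad\text{a.s.}$$
By Eqns. (8) and (14), the left side tends to $\Xi$. Hence $\beta(X_0,X_T)\le\beta(X_0+x,X_T+x')$ a.s., for every $x,x'$. The law of $(X_0,X_T)$ is equivalent to Lebesgue measure, so $\beta$ is a.e. constant.

Suppose this constant exceeds some $\beta_0>0$. Let $h_n$ equal $v$ on $[0,nT]$ and fall to zero on the two adjacent unit intervals, with profiles not depending on $n$. Then
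$$0\ge\log|M(ih_n)|=c_0+\Xi^-+\sum_{j=0}^{n-1}\Xi\circ\theta_{jT}+\Xi^+\circ\theta_{nT}.\tag{15}$$
Here the constant $c_0$ and the end terms $\Xi^\pm$ do not depend on $n$. The end terms are measurable for $\mathcal F_{[-1,0]}$ and $\mathcal F_{[0,1]}$ respectively.

They are also a.s. finite. Indeed, $z\mapsto M(ih_1-zh_1)$ has only isolated zeros, so for some fixed real $z$ it is a.s. nonzero. Eqn. (6) with $g=zh_1$ then shows that $M(ih_1)\neq0$ a.s.

Condition on $\mathcal F_{(-\infty,0]}$, $\mathcal F_{[nT,\infty)}$ and $X_T,\dots,X_{(n-1)T}$. By the Markov property the $n$ summands in Eqn. (15) are conditionally independent, and each exceeds $\beta_0$ with positive conditional probability. So
$$c_0+\Xi^-+\Xi^+\circ\theta_{nT}\le-n\beta_0\quad\text{a.s., for every }n.$$
This is impossible, since the left sides are tight. Therefore $\Xi_v(a,b)\le0$ a.s. for each constant $v$ and each $a<b$.

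Now let $h$ be a real test function, and put $t_j:=(j+\zeta)/n$. Almost surely, for all $n$ and a.e. $\zeta\in[0,1]$,
$$\sum_j\Xi_{h(t_j)}(t_j,t_{j+1})\le0.$$
Average over $\zeta$. After summation by parts, the terms involving $J$ contribute
$$\tfrac12\int n\big[h(t)\cdot J(t)h(t)-h(t-\tfrac1n)\cdot J(t)h(t-\tfrac1n)\big]dt\ \longrightarrow\ \int h'\cdot Jh\,dt .$$
If $M(ih)=0$ there is nothing to prove. Otherwise, by Eqn. (8), the remaining terms tend to $\sum_t\log|m_t(ih(t))|$ uniformly in $\zeta$. This proves Eqn. (13).

#### 2.2.5 Vanishing of $S$

By continuity, Eqn. (13) gives $\mathsf E\big|\mathsf E[e^{iZ(h)}\mid X]\big|\le e^{-\mathcal Q(h)/2}$ for every $h\in H^1$. Take $h=\sum\rho(\cdot-t_j)u_j$. Since $Y=X-G$,
$$\big|\mathsf Ee^{iR\sum u_j\cdot Y_{t_j}}\big|\le\mathsf E\big|\mathsf E[e^{-iRZ(h)}\mid X]\big|\le e^{-R^2\mathcal Q(h)/2}.$$
By (P1), $\mathcal Q(h)\le0$. Such $h$ are dense, so $\mathcal Q\le0$ on all of $H^1$. Taking $h=uf$ shows that $S=0$.

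Consequently $K_u(f^2)=\Gamma(uf,uf)$ is nonnegative and integrable. So $K_u$ is a stationary random measure of finite intensity $c_u$, and
$$\mathsf E\,\mathrm{Var}\big(Z(uf)\mid X\big)=c_u\int f^2\,dt .\tag{16}$$

### 2.3 Conditioning on $X_0$

Let $U$ and $V$ be the residual $Y^\perp$ at negative and at positive rational times, respectively.

#### 2.3.1 Splitting $Y_0$

If $f(0)=1$, then $Z(uf)-u\cdot G_0$ is orthogonal to $G_0$, and so is a function of $G^\perp$. Hence Eqn. (16) bounds $\mathsf E\,\mathrm{Var}(u\cdot G_0\mid X,G^\perp)$ by $c_u\int f^2$, which can be made arbitrarily small.

Thus $Y_0=X_0-G_0$ is a function of $(X,G^\perp)$, or equivalently of $(X_0,U,V,G^\perp)$. We may drop $G^\perp$, which is independent of $(G_0,Y)$. Further, the law of $Y_0$ given $(X_0,U,V)$ is its law given $(U,V)$ reweighted by the positive function $\gamma(X_0-\cdot)$. Since the former is a point mass, so is the latter. Therefore $Y_0=\Phi(U,V)$ for a measurable $\Phi$.

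The past and future parts of $X^\perp=Y^\perp+G^\perp$ are conditionally independent given $X_0$. By Sec. (2.1), the two parts of $G^\perp$ are independent of each other and of $(G_0,Y)$. Dividing conditional characteristic functions by the Gaussian ones shows that $U$ and $V$ are conditionally independent given $X_0$.

Given $X_0=x$, the law of $(U,V)$ is proportional to $e^{x\cdot\Phi-|\Phi|^2/2}\,\mathsf P_{U,V}$. It is a product measure for a.e. $x$, and by continuity for every $x$. Write $\alpha\otimes\beta$ for the one at $x=0$. Comparing it with those at the coordinate vectors shows that each coordinate of $\Phi$ is additive. So for measurable $F$ and $B$,
$$Y_0=F(U)+B(V),\qquad \mathsf P_{U,V}(du\,dv)\propto e^{|F(u)+B(v)|^2/2}\,\alpha(du)\,\beta(dv).\tag{17}$$

#### 2.3.2 Infinite Divisibility of the Two Parts

*The vector $W:=(F(U),B(V))$ is Poissonian.*

By (P2), the first identity in Eqn. (17) also holds for $Y+y$. So for $\nu$-a.e. $y$, with residuals $(u,v)$,
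$$[F(U+u)-F(U)]+[B(V+v)-B(V)]=y_0\quad\text{a.s.}$$
The law of $(U,V)$ is equivalent to a product measure, so each bracket is a.s. constant. Thus adding the point $y$ to $N$ changes $W$ by a nonrandom vector $w(y)$, which is measurable in $y$ by Fubini's theorem.

Let $\mathcal Y_n$ be sets of finite $\nu$-measure increasing to the whole space, and put $W_n:=\int_{\mathcal Y_n}w\,dN$. Then $W-W_n$ is a.s. unchanged by adding a point of $\mathcal Y_n$. By induction on $N(\mathcal Y_n)$, it is a function of the restriction of $N$ to the complement of $\mathcal Y_n$. In particular it is independent of $W_n$, so
$$|\mathsf Ee^{i\xi\cdot W}|\le\exp\Big\{-\int_{\mathcal Y_n}(1-\cos\xi\cdot w)\,d\nu\Big\}.$$
Integrating the logarithm over $\xi$ near $0$ gives $\int(1\wedge|w|^2)\,d\nu<\infty$. Hence the Poissonian vector $\int w\,\{dN-1_{|w|\le1}d\nu\}$ exists. Its difference from $W$ is measurable with respect to $N$ off $\mathcal Y_n$ for every $n$, so it is constant by Kolmogorov's zero-one law.

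#### 2.3.3 Orthogonality

By Eqn. (17), the law of $W$ has the form $e^{f\cdot b}\alpha_1(df)\beta_1(db)$, with $\alpha_1,\beta_1$ locally finite. Write
$$P_n(f,b):=\mathsf P\big[|F(U)-nf|<\epsilon n,\ |B(V)-nb|<\epsilon n\big].$$
Estimating the exponential factor on each of four boxes gives
$$P_n(f,0)\,P_n(0,b)=P_n(f,b)\,P_n(0,0)\,\exp\{-n^2(f\cdot b+O(\epsilon))\}.\tag{18}$$

Let $\mathcal C$ be the cone of (P3) for $W$, and let $(f,b)\in\mathcal C$. The right side of Eqn. (18) is at least $e^{-O(n^2)}$. The second half of (P3) then forces $(f,0)\in\mathcal C$ and $(0,b)\in\mathcal C$. Now all four probabilities are $e^{-o(n^2)}$, and letting $\epsilon\to0$ gives $f\cdot b=0$.

Since $\mathcal C$ is closed under addition, it is a product $\mathcal C_+\times\mathcal C_-$ of two mutually orthogonal cones. Let $\Pi$ be the orthogonal projection onto the span $\mathcal V$ of $\mathcal C_+$.

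Because $W$ is Poissonian, the affine hull of the support of $F(U)$ is a translate of $\mathcal V$, and $B(V)$ lies in a translate of $\mathcal V^\perp$. After subtracting a constant from $X$, we may take both translates to be the subspaces themselves. The cross term in Eqn. (17) then vanishes, and
$$U\text{ and }V\text{ are independent},\qquad \Pi Y_0=F(U),\qquad(I-\Pi)Y_0=B(V).\tag{19}$$

## 3. The Solutions

When $d=1$, Sec. (2.1) leaves two possibilities: either $Q=0$ or (N) holds.

### 3.1 The Constant Case

Suppose $d=1$ and $Q=0$, so $G_t\equiv G_0$. Fix $\delta>0$. By the ergodic theorem, the empirical distributions of $\{Y_{j\delta}\}_{j\ge1}$ and of $\{Y_{-j\delta}\}_{j\ge1}$ converge a.s. to the same $\theta_\delta$-invariant random law. Let $\mu(Y)$ be its smallest median.

Then $G_0+\mu(Y)$ can be computed from the past of $X$ and also from its future. By the Markov property it is a function of $X_0$. So is $\mu(Y)-Y_0$, which is therefore constant by (3). Hence $Y_\delta=Y_0$ a.s., and $X$ is constant in time.

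### 3.2 The Langevin Case

Suppose (N) holds, with $d$ arbitrary. Define
$$\mathcal P_t:=\sigma\{Y_r-e^{(s-r)Q^{\mathsf T}}Y_s:\ r<s\le t\},\qquad\mathcal N_t:=\sigma\{Y_s-e^{(s-r)Q}Y_r:\ t\le r<s\}.$$
The first family increases and the second decreases. Up to null sets, $\mathcal P_0=\sigma(U)$ and $\mathcal N_0=\sigma(V)$. By Eqn. (19) and stationarity, $\mathcal P_t$ and $\mathcal N_t$ are independent, $\Pi Y_t$ is $\mathcal P_t$-measurable, and $(I-\Pi)Y_t$ is $\mathcal N_t$-measurable.

For $t>0$,
$$(I-\Pi)e^{tQ}\Pi Y_0=(I-\Pi)\big[Y_t-(Y_t-e^{tQ}Y_0)-e^{tQ}(I-\Pi)Y_0\big].$$
The left side is $\mathcal P_0$-measurable and the right side is $\mathcal N_0$-measurable, so both are constant. The support of $\Pi Y_0$ affinely spans $\mathcal V$, so $(I-\Pi)e^{tQ}\Pi=0$. Thus $Q$ preserves $\mathcal V$ and $Q^{\mathsf T}$ preserves $\mathcal V^\perp$. Set
$$\Lambda:=Q\Pi-Q^{\mathsf T}(I-\Pi).$$
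This matrix has no eigenvalue on the imaginary axis, and $\Pi$ is its spectral projection as in Sec. (1.1). For a path $x$ and $s<t$, write $\Delta_x(s,t):=x_t-e^{(t-s)\Lambda}x_s$.

With $a=t-s$ we have
$$\begin{aligned}\Pi Y_t-e^{aQ}\Pi Y_s&=\Pi(Y_t-e^{aQ}Y_s)+\Pi e^{aQ}(I-\Pi)Y_s,\\ (I-\Pi)Y_s-e^{aQ^{\mathsf T}}(I-\Pi)Y_t&=(I-\Pi)(Y_s-e^{aQ^{\mathsf T}}Y_t)+(I-\Pi)e^{aQ^{\mathsf T}}\Pi Y_t .\end{aligned}$$
In each line one side is $\mathcal P_t$-measurable and the other is $\mathcal N_s$-measurable. The two left sides determine $\Delta_Y(s,t)$, which is thus measurable for both. Hence the $\Delta_Y$ over nonoverlapping intervals are independent.

The same holds for $G$. For $s<t\le s'<t'$, with $a=t-s$ and $a'=t'-s'$,
$$\mathsf E\big[\Delta_G(s',t')\Delta_G(s,t)^{\mathsf T}\big]=\big(e^{a'Q}-e^{a'\Lambda}\big)\,e^{(s'-t)Q}\,\big(I-e^{aQ}e^{a\Lambda^{\mathsf T}}\big).$$
The last factor has range in $\mathcal V$, because $(I-\Pi)e^{aQ}=(I-\Pi)e^{-a\Lambda^{\mathsf T}}$. The middle factor preserves $\mathcal V$, and the first annihilates it. So the covariance is zero.

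It follows that $e^{-t\Lambda}X_t$ has independent increments. Being stochastically continuous, it has a càdlàg version. Put $L_t:=X_t-X_0-\Lambda\int_0^tX_r\,dr$. Then
$$L_t-L_s=\Delta_X(s,t)-\Lambda\int_s^t\Delta_X(s,r)\,dr,$$
so $L$ has stationary independent increments. Thus $X$ is a stationary solution of Eqn. (1). Our affine changes of coordinates preserve the form of that equation.

### 3.3 Results

The Gaussian component of a Langevin process solves Eqn. (1) with $L$ replaced by its Brownian part. It satisfies (N) exactly when that part is nonsingular. Together with Sec. (1.1), the preceding argument establishes the following two theorems.

**Theorem 1.** *Let $\{X_t:t\in\mathbb R\}$ be a real-valued, stationary, stochastically continuous Markov process with ID finite-dimensional distributions. Suppose the law of $X_0$ has a nonzero Gaussian component. Then, in distribution, $X$ is one of the following:*

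1. *the constant process $X_t\equiv X_0$;*
2. *a forward OU process $X_t=\int_{-\infty}^te^{-\lambda(t-s)}dL_s$;*
3. *a backward OU process $X_t=\int_t^\infty e^{-\lambda(s-t)}dL_s$.*

*Here $\lambda>0$, and $L$ is a Lévy process with nonzero Brownian part and $\mathsf E\log^+|L_1|<\infty$. Conversely, every process in cases 2 and 3 satisfies the hypotheses, as does every constant process whose marginal law is ID with a nonzero Gaussian component.*

**Theorem 2.** *A process in $\mathbb R^d$ is stationary, stochastically continuous, ID and Markov and satisfies (N) if and only if it is, in distribution, a Langevin process (2) driven by a Lévy process with nonsingular Brownian covariance.*

In particular, all convolution powers of these processes are automatically Markov. Also, an ID law on $\mathbb R$ with a nonzero Gaussian component is the marginal of a nonconstant process as in Theorem 1 if and only if it is self-decomposable. For example, there is no such process whose marginal is the convolution of a normal law and a Poisson law.

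Two further consequences follow. The first is the counterpart, for laws with a Gaussian component, of the reversible problem of [16]. For processes assumed in advance to be linear, results of this kind go back to Weiss [14].

**Theorem 3.** *Let $X$ be as in Theorem 2, or a nonconstant process as in Theorem 1. If $X$ is time-reversible, or has continuous paths, then it is a Gaussian OU process.*

*Proof.* If $X$ is continuous then so is $L$, which is then a Brownian motion with drift.

If $X$ is reversible, so are $G$ and $Y$, by uniqueness in the Lévy–Khinchine formula. Time reflection then interchanges $U$ and $V$ and fixes $Y_0$. By Eqn. (19), each of $\Pi Y_0$ and $(I-\Pi)Y_0$ is a function of $U$ and also a function of the independent $V$. So $Y_0$ is constant. ∎

The last theorem does not assume a Gaussian component. Its proof uses the forward-backward martingale decomposition of Lyons and Zheng [8].

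**Theorem 4.** *Let $X$ be a stationary, time-reversible Markov process with continuous paths, whose marginal law has support $\mathbb R^d$. Suppose $X_t-X_0-\int_0^tb(X_s)\,ds$, $t\ge0$, is a local martingale with quadratic variation $\int_0^ta(X_s)\,ds$, where $b$ is measurable and locally bounded, and $a$ is continuous and positive definite. If $X$ is ID, then it is a Gaussian OU process.*

*Proof.* Let $y$ be either a random path as in (P2) or the fixed path $t\mapsto\mathsf E[G_tG_0^{\mathsf T}]u$. In both cases the law of $X+y$ at rational times is absolutely continuous with respect to that of $X$. So $y$ extends to a continuous path, and the dyadic quadratic sums of $X+y$ converge in probability to $\int a(X_s+y_s)\,ds$.

The cross sums $\sum\Delta X\,\Delta y^{\mathsf T}$ tend to zero in probability. Indeed, given $y$, they are integrals against $X$ of step functions that tend uniformly to zero. Hence
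$$\int_0^t[a(X_s+y_s)-a(X_s)]\,ds=\lim\sum\Delta y\,\Delta y^{\mathsf T}$$
is a function of $y$ alone. Differentiate at $t=0$. By full support and continuity, $x\mapsto a(x+y_0)-a(x)$ is constant. The constant is zero, because $a(x+ny_0)\ge0$ for all $n\in\mathbb Z$.

The periods of $a$ thus include the support of the Lévy measure of $X_0$ and the range of $\mathrm{Cov}(G_0)$. These span $\mathbb R^d$, again by full support. So $a$ is bounded.

The martingale value $X_t-X_0-\int_0^tb(X_s)\,ds$ therefore has sub-Gaussian tails. By reversibility, so does $X_0-X_t-\int_0^tb(X_s)\,ds$. Their difference is $2(X_t-X_0)$, whose Lévy measure must then vanish by (P3). So $Y_t-Y_0$ is deterministic, and is zero by stationarity.

Thus $G$ has the same increments as $X$. Every $u\cdot G$ with $u\neq0$ has nonzero quadratic variation, so (N) holds. Apply Theorem 3. ∎

## 4. Discrete Time

The argument of Sec. (2.1) also applies to processes indexed by $\mathbb Z$, so their Gaussian components are Markov too. The classification, however, fails. We construct *a stationary, time-reversible, ID Markov chain on $\mathbb R$ whose Gaussian component is iid standard normal, but which is not itself iid.* Such a chain is not Gaussian. Nor is it a first-order linear autoregression in either direction, since its Gaussian component would force the coefficient to be zero.

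### 4.1 The Kernel

Put $\psi_j(x):=(2\pi)^{-1/4}e^{-(x-2j)^2/4}$, so that $\psi_j\psi_k=e^{-(j-k)^2/2}\gamma(\cdot-j-k)$. For small $\delta,\epsilon>0$, set
$$\chi:=\sum_{j\ge1}j^{-2}\psi_j,\qquad\psi:=\psi_0+\delta\chi,\qquad\kappa(x,y):=\psi(x)\psi(y)+\epsilon\,\chi(x)\chi(y).$$
Represent $\sum c_n\gamma(\cdot-n)$ by the power series $\sum c_nz^n$. Then $\psi_0\chi$ and $\chi^2$ are represented by
$$\alpha=\sum_{j\ge1}j^{-2}e^{-j^2/2}z^j,\qquad\beta=\sum_{j,k\ge1}(jk)^{-2}e^{-(j-k)^2/2}z^{j+k}.$$
The functions $\psi^2$, $\psi\chi$, $\chi^2$ are represented by $p$, $pg$, $p(g^2+v)$, where
$$p:=1+2\delta\alpha+\delta^2\beta,\qquad g:=(\alpha+\delta\beta)/p,\qquad v:=(\beta-\alpha^2)/p^2 .$$

Write $\preceq$ for the coefficientwise order, and read $\asymp$ and $O(\cdot)$ coefficientwise too. Let $\omega:=\sum_{n\ge1}n^{-4}z^n$ and $\omega_2:=\omega-z$. Then $\omega^2=O(\omega_2)$, $\alpha=O(\omega)$, $\beta\asymp\omega_2$ and $\alpha^2\preceq\beta/e$. Expanding in $\delta$,
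$$\begin{aligned}\log p&=2\delta\alpha+\delta^2(\beta-2\alpha^2)+O(\delta^3\omega_2),\\ g&=\alpha+\delta(\beta-2\alpha^2)+O(\delta^2\omega_2),\\ v&=\beta-\alpha^2+O(\delta\omega_2).\end{aligned}$$
Fix $\delta$ so small that $\log p\succeq0$, $g\asymp\omega$ and $v\asymp\omega_2$. Then for some $c\ge2$,
$$g^2\preceq cg,\qquad gv\preceq cv,\qquad v^2\preceq cv .$$
Fix $\epsilon\le1/(21c^2)$.

### 4.2 Infinite Divisibility

Consider the probability density on $\mathbb R^n$ proportional to $\psi(x_1)\prod_{j<n}\kappa(x_j,x_{j+1})\,\psi(x_n)$. Expanding the product shows that it is the standard normal density convolved with a law on $\mathbb N_0^n$.

Write $g_j=g(z_j)$ and $v_j=v(z_j)$. Up to a constant, the generating function of that law is
$$\prod_jp(z_j)\cdot(1,0)\,T_1D_\epsilon T_2\cdots D_\epsilon T_n\,(1,0)^{\mathsf T},\qquad T_j=\begin{pmatrix}1&g_j\\ g_j&g_j^2+v_j\end{pmatrix},\quad D_\epsilon=\begin{pmatrix}1&0\\0&\epsilon\end{pmatrix}.$$
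Multiplying from the left, its logarithm is
$$\sum_{j\le n}\log p(z_j)+\sum_{j<n}\log(1+\epsilon F_jg_{j+1}),\qquad F_1=g_1,\quad F_{j+1}=g_{j+1}+\frac{\epsilon F_jv_{j+1}}{1+\epsilon F_jg_{j+1}}.\tag{20}$$

We show by induction that $F_j\succeq0$ and $F_j^2\preceq7cF_j$. This holds for $j=1$. Assume it for $j$, and put $x:=\epsilon F_jg_{j+1}$. Then $x^2\preceq x/3$ and $xF_jv_{j+1}\preceq F_jv_{j+1}/3$. So $\log(1+x)\succeq x/2$, and $R:=F_{j+1}-g_{j+1}$ satisfies
$$\tfrac12\epsilon F_jv_{j+1}\preceq R\preceq\tfrac32\epsilon F_jv_{j+1}.$$
Hence
$$F_{j+1}^2=g_{j+1}^2+2g_{j+1}R+R^2\preceq cg_{j+1}+(6c+\tfrac32)R\preceq7cF_{j+1}.$$
The coefficients in Eqn. (20) are thus nonnegative and summable, so the law on $\mathbb N_0^n$ is compound Poisson.

### 4.3 The Stationary Chain

The kernel $\kappa$ is symmetric, strictly positive and of rank two. Let $\lambda$ be its largest eigenvalue on $L^2(\mathbb R)$, which is simple, and let $\varphi>0$ be the normalized eigenfunction. As $n\to\infty$, the middle coordinates of the density above converge in law to the stationary reversible Markov chain with two-time density $\varphi(x)\kappa(x,y)\varphi(y)/\lambda$.

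Weak limits of ID laws are ID. So this chain is an iid standard normal sequence plus an independent integer-valued ID sequence. It is not iid, because $\kappa$ has rank two.

## 5. Discussion

The main hypotheses of Theorem 1 are needed. Sec. (4) shows this for continuous time. The continuous-time Poisson and negative binomial branching processes of [16] show it for the Gaussian component. Pairing one of these with an independent Gaussian OU process shows that, for $d\ge2$, a merely nonzero Gaussian component is not enough. The gamma-distributed squared OU diffusion [15] shows that Theorem 4 needs full support.

Two cases are not settled here. One is that of purely Poissonian processes, apart from what Theorem 4 says about diffusions. The other is that of $d\ge2$ with $\mathrm{Cov}(G_0)$ nonsingular but some component of $G$ differentiable. There the steep bounded translations $g_n$ of Sec. (2.2.4) are no longer available in the Cameron–Martin space.

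For modeling, the conclusion is restrictive. Once a real marginal law has a Gaussian component, however small, the Markov property and infinite divisibility leave only two choices for a nonconstant stationary, stochastically continuous process: a rate $\lambda$ and a direction of time.
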